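\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{teor}{Theorem}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{rem}[teor]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\s}{\sigma}
\newcommand{\g}{\gamma}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\noi}{\medskip\noindent}

\begin{document}

\title{On the fittest genome in the $NK$ model.\\ A transition at $K=N^{1/3}$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Gaussian $NK$ model with adjacent neighborhoods when $K$ tends to infinity with $N$. The free energy is always that of the Random Energy Model, but the finer picture changes at $K=N^{1/3}$. Above this threshold the maximum is Gumbel, the low temperature Gibbs weights are Poisson--Dirichlet, and the overlap takes two values. Below it the maximum is Gaussian, with variance of order $N/K^3$, and the overlap concentrates on a single value. This answers questions of Chen and Tang.
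\end{abstract}

\tableofcontents

\section{Introduction}

The $NK$ model of Kauffman, Levin and Weinberger \cite{KL,KW} is the standard example of a fitness landscape with tunable ruggedness. A genome is a binary word of length $N$. Each locus contributes to its fitness a random amount, which depends on the letter at that locus and on the $K$ letters that follow. The basic problem is to describe the fittest genomes: how fit they are, how their fitness fluctuates, and how much they resemble each other. In the language of spin glasses, one asks for the ground state and for the overlap distribution.

The two ends of the range of $K$ have long been understood. For $K=N-1$ the fitnesses are independent, and one has Derrida's Random Energy Model \cite{De} (REM for short). For fixed $K$ the model is a one-dimensional system of finite range, whose maximum was studied by Evans and Steinsaltz \cite{ES} and by Durrett and Limic \cite{DL}.

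Much less is known in between. Limic and Pemantle \cite{LP} estimated the number of local maxima. Chatterjee \cite{Ch} showed that the variance of the global maximum is at most of order $N/K$, and deduced that there are many near-maxima. The best results so far are those of Chen and Tang \cite{CT}, for $K/N\to\alpha>0$. They proved that the free energy is that of the REM, and they found the overlap distribution for $\alpha>3-2\sqrt2$. The regime $K\to\infty$, $K/N\to0$ is the second of their open problems. There they ask for the free energy and the behavior of the overlap, for many peaks that are orthogonal in the Hamming sense, and for evolutionary paths between peaks. To our knowledge no limit law for the maximum was known, even for $K/N\to\alpha\in(0,1)$.

In this work we answer these questions, and we find that there are two regimes, separated by $K=N^{1/3}$. We obtain the limit laws of the maximum and of the overlap in both. The only growing $K$ for which we do not identify these laws are those of order exactly $N^{1/3}$.

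The starting point is an idea of Bolthausen and Kistler \cite{BK2}. Their nonhierarchical Generalized Random Energy Model \cite{BK1} is a sum of independent fields indexed by overlapping sets of finitely many coordinates. They thin the configurations by constraints on partial energies which are independent of the total energy. The thinning suppresses pairs of high configurations with a forbidden overlap, so that the Chen--Stein method applies. It leaves in the limiting intensity a Gaussian probability, which comes from the so-called critical subsets. The $NK$ model is a field of the same kind, but with a growing number of coordinates, and the arcs of the genome replace the critical subsets. We show that the thinning works as long as $K\gg N^{1/3}$. For smaller $K$ the structures that it removes do occur, and we use them to decouple distant parts of the genome.

The scales that we meet are familiar from noisy traveling waves. The correction of order $K^{-2}$ to the fitness per locus, the shift by $3\log K$ and the length $K^3$ are those predicted by Brunet, Derrida, Mueller and Munier \cite{BD,BDMM} for a population of size $2^K$. For rigorous results on branching systems see \cite{BG,BBS,Ma}. Moment computations restricted to bridges of bounded range were used for light cycles in the complete graph by Mathieu and Wilson \cite{MW} and by Ding, Sun and Wilson \cite{DSW}; see also \cite{AH}. Our two-path estimates are in the same spirit, but we use no result from these papers.

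\section{The $NK$ model and its overlaps}

Let $1\le K\le N-1$ and $\Sigma_N=\{\pm1\}^{\Z/N\Z}$. The fitness of a genome $\s\in\Sigma_N$ is
\[
H(\s)=\sum_{i\in\Z/N\Z}X_i(\s_i,\dots,\s_{i+K}),
\]
where the $X_i(w)$, $w\in\{\pm1\}^{K+1}$, are independent standard Gaussians. There are two natural overlaps,
\[
Q(\s,\tau)=\frac1N\,\#\{i:\ (\s_i,\dots,\s_{i+K})=(\tau_i,\dots,\tau_{i+K})\},\qquad R(\s,\tau)=\frac1N\sum_i\s_i\tau_i,
\]
and $\E H(\s)H(\tau)=NQ(\s,\tau)$. We write $M=\max_\s H(\s)$ and $\s^*$ for the maximizer. For $\be>0$ let $Z(\be)=\sum_\s e^{\be H(\s)}$ and $\cG_\be(\s)=e^{\be H(\s)}/Z(\be)$. The bracket $\langle\cdot\rangle$ is the average over two independent samples from $\cG_\be$. Throughout, $K$ depends on $N$ and limits are taken as $N\to\infty$. We set
\[
b=\sqrt{2\log2},\qquad f(\be)=\begin{cases}(b^2+\be^2)/2,&\be\le b,\\ b\be,&\be\ge b.\end{cases}
\]
We recall the following result for comparison; our proofs do not use it.

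\begin{teor}[Chen and Tang, \cite{CT}]
Let $K=\lfloor\alpha(N-1)\rfloor$ with $\alpha\in(0,1]$. Then $\E M/N\to b$ and $N^{-1}\E\log Z(\be)\to f(\be)$. If $\alpha>3-2\sqrt2$, then $\E\langle1_{Q=0}\rangle\to\min(1,b/\be)$.
\end{teor}

At this level of precision, all growing $K$ behave alike.

\begin{teor}\label{first}
Assume that $K\to\infty$.
\begin{itemize}
\item[a)] $\E M/N\to b$, and for every $\be>0$
\[
N^{-1}\E\log Z(\be)\to f(\be),\qquad \E\langle Q\rangle\to(1-b/\be)_+,\qquad \E\langle|R-Q|\rangle\to0 .
\]
\item[b)] For every $\e>0$ there is $\delta>0$ such that, with probability tending to one, any two genomes of fitness at least $(b-\delta)N$ satisfy $|R-Q|\le\e$. If $K\ge\e N$, they also satisfy $Q\in\{0,1\}$.
\end{itemize}
\end{teor}

\begin{cor}\label{peaks}
Assume that $K\to\infty$ and let $\e\in(0,1)$. There is $c>0$ such that the following holds with probability tending to one.
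\begin{itemize}
\item[a)] There are at least $e^{cN}$ genomes of fitness at least $(b-\e)N$, any two of which satisfy $Q\le\e$ and $|R|\le\e$.
\item[b)] If $K/N\to0$, any two genomes of fitness at least $(b-\e)N$ are joined by a sequence of single mutations along which the fitness stays above $(b-3\e)N$.
\end{itemize}
\end{cor}

Theorem \ref{first} gives the mean of the overlap but not its law. Two mechanisms compete for the law. We describe them informally.

\subsection{Suppression}
Along a very fit genome, the partial sums of the $X_i-b$ look like a random walk bridge. Two genomes that share $\ell$ consecutive windows share $\ell+K$ letters, so sharing an arc costs an extra factor $2^{-K}$. It gains a factor $e^{br}$, where $r$ is the rise of the walk on that arc. Hence the dangerous arcs are those which rise by about $(K\log2)/b$. We shall call them climbs. When $N\ll K^3$ the landscape contains no climb. We may then keep only those genomes whose walk fits into a strip of about this width, and two fit genomes of this kind share no window at all.

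\subsection{Pinning}
When $N\gg K^3$, climbs occur at a rate of order $K^{-3}$ per locus. A genome that avoids them on a long stretch is not competitive. It turns out that a typical climb carries a fraction of the Gibbs mass which stays bounded away from zero. Now and then a climb is followed by a window of unusually large weight, and this window carries almost all the mass. Such windows cut the genome into nearly independent pieces, and the overlap obeys a law of large numbers.

\section{The two pictures}

\subsection{Main Theorem}
Let $\Phi$ be the distribution function of the range of a standard Brownian bridge (Kuiper's law \cite{Ku}):
\begin{equation}\label{kuiper}
\Phi(u)=\frac{\sqrt{2\pi}\,\pi^2}{u^3}\sum_{k\ge1}k^2e^{-\pi^2k^2/2u^2}.
\end{equation}
This form is obtained by differentiating the identity $\E(u-\mathrm{range})_+=\sqrt{2\pi}\sum_{k\ge1}e^{-\pi^2k^2/2u^2}$, which expresses the trace of the Dirichlet heat kernel on $(0,u)$. We set
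\[
W=\frac{K\log2+3\log K}{b},\qquad a_N=bN+\frac1b\log\frac{\Phi(W/\sqrt N)}{b\sqrt{2\pi N}} .
\]

\begin{teor}[Main Theorem]\label{main}
Let $\be>b$.
\begin{itemize}
\item[a)] Assume that $K^3/N\to\infty$. Then $\sum_\s\delta_{H(\s)-a_N}$ converges weakly to a Poisson point process of intensity $be^{-bx}dx$, and
\[
\PP[M\le a_N+x]\to\exp(-e^{-bx}).
\]
The ranked weights of $\cG_\be$ converge to the Poisson--Dirichlet law of parameter $b/\be$. The law of $(Q,R)$ under $\E\langle\cdot\rangle$ converges to $\frac b\be\,\delta_{(0,0)}+(1-\frac b\be)\,\delta_{(1,1)}$.
\item[b)] Assume that $K\to\infty$ and $K^3/N\to0$. Then
\[
\E M=bN-\frac{\pi^2N}{2bW^2}+O\Big(\frac N{K^3}\Big),\qquad \Var M\asymp\frac N{K^3},
\]
and $(M-\E M)/\sqrt{\Var M}$ converges weakly to a standard Gaussian. The law of $(Q,R)$ under $\E\langle\cdot\rangle$ converges to the point mass at $(1-b/\be,\,1-b/\be)$.
\end{itemize}
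\end{teor}

For $\be\le b$ both overlaps tend to zero, by Theorem \ref{first}.

\begin{rem}
The factor $\Phi(W/\sqrt N)$ is the counterpart of the critical constants of \cite{BK2}, and it produces a second crossover. If $K\gg\sqrt N$ it tends to one, and $a_N$ is the centering of the REM. If $K/\sqrt N\to u$ it tends to $\Phi(bu/2)$. If $N^{1/3}\ll K\ll N^{1/2}$, then
\[
a_N=bN-\frac{\pi^2N}{2bW^2}+\frac1b\log\frac{\pi^2N}{bW^3}+o(1).
\]
\end{rem}

\subsection{Outline of the proof of the Main Theorem}

\noindent{\bf Generalities.} We put
\[
\la(U)=\frac{\pi^2}{2U^2},\qquad \la=\la(W),\qquad v=\sqrt{b^2-2\la},\qquad T=\frac{W^3}{\pi^2}\asymp K^3 .
\]
We always take $K$ large, so that $1.1\le v<b$. The following relations are used constantly; the last one is the convexity of $\la(\cdot)$:
\begin{equation}\label{scales}
2e^{-v^2/2}=e^{\la},\qquad 2^{-K}e^{vW}\asymp T,\qquad \la-\la(U)\le\frac{U-W}T\quad(U>0).
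\end{equation}
We write $X\lesssim Y$ for $X\le CY$, where the constant $C$ does not depend on $N$ and $K$ and may change from line to line.

\noi{\bf Paths.} A \emph{vertex} is a pair $(t,w)$ with a \emph{time} $t\in\Z/N\Z$ and $w\in\{\pm1\}^K$. An \emph{edge} is a pair $e=(t,w)$ with $w\in\{\pm1\}^{K+1}$. It leads from $(t,w_1\dots w_K)$ to $(t+1,w_2\dots w_{K+1})$ and has weight $X_e=X_t(w)$. All paths have length at most $N$, so the weights along a path are independent. Genomes are the closed paths of length $N$. A genome read from some integer time on is called a \emph{turn}.

We write $\cP(p,q)$ for the set of paths from $p$ to $q$, and $\ell$ for their length. If $\ell\ge K$ there are $2^{\ell-K}$ of them, and flipping letters shows that the law of the field on $\cP(p,q)$ does not depend on the words in $p$ and $q$. We refer to this as \emph{symmetry}.

\noi{\bf Heights.} We enlarge the probability space so that $X_e=B^e(1)$, for independent Brownian motions $B^e$ on $[0,1]$. The \emph{disorder} in a time interval is the family of the $B^e$ with $e$ in that interval. The \emph{height} $S^\g(r)$, $r\in[0,\ell]$, of a path $\g$ is the concatenation of its $B^e$, minus $vr$. Its \emph{gain} is $S(\g)=S^\g(\ell)$. Thus $H(\s)=vN+S(\s)$. We put $M(p,q)=\max_{\g\in\cP(p,q)}S(\g)$.

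Let $\E_0$ be the expectation under which the heights have no drift. If $F\ge0$ depends on $n$ distinct edges of total gain $S$, then by \eqref{scales} and the Cameron--Martin formula
\begin{equation}\label{tilt}
2^n\,\E[F]=e^{\la n}\,\E_0\big[e^{-vS}F\big].
\end{equation}

\noi{\bf Thinning.} Let $A\in[1,W/2]$ be a parameter and $V=W-A$. A path is \emph{flat} if $S^\g(r')-S^\g(r)<V$ for all real $r\le r'$, and if the oscillation of $S^\g$ on each edge is less than $V$. A \emph{climb} is a path which is not flat, but all of whose proper subpaths are. So a path is flat if and only if it contains no climb. A genome is flat if all its turns are.

\medskip
The Main Theorem rests on three propositions. The first one carries out the suppression.

\begin{prop}\label{poisson}
Assume that $N/T\to0$. Let $I_1,\dots,I_k$ be disjoint bounded intervals. The sets $\{\s:H(\s)-a_N\in I_j\}$ are at total variation distance $o(1)$ from independent Poisson samples of uniformly distributed genomes, of mean sizes $\int_{I_j}be^{-bx}dx$. Moreover, for $\be>b$ and $\e>0$,
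\[
\lim_{h\to\infty}\limsup_{N}\ \PP\Big[\sum_{\s:\,|H(\s)-a_N|>h}e^{\be(H(\s)-a_N)}>\e\Big]=0 .
\]
\end{prop}

The second one locates the maximum up to a constant per length $T$.

\begin{prop}\label{apriori}
There is an absolute constant $C_1$ such that, for large $K$,
\[
\E\, e^{-M(p,q)}\le e^{W+C_1(1+\ell/T)}\quad(W^2\le\ell\le N),\qquad \E\, e^{\pm(M-vN)}\le e^{C_1N/T}\quad(N\ge T).
\]
\end{prop}

The third one carries out the pinning.

\begin{prop}\label{pinning}
Assume that $K\to\infty$ and $N/T\to\infty$, and fix $\be>b$. There is an integer $L\asymp T$ such that the following holds for large $N$.
\begin{itemize}
\item[a)] If $M'$ is the maximum after resampling the disorder in an interval of length at most $L$, then $\E\, e^{|M-M'|/2}\lesssim1$.
\item[b)] For every interval $J$ of length $L$ there is a centered random variable $\chi_J$, determined by the disorder in $J$, with $\E\chi_J^2\le1$ and $\E[M\chi_J]\gtrsim1$.
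\item[c)] For every $\e>0$ there is $n=n(\e)$ such that every interval of length $nL$ contains a random edge, its \emph{pin}, with the following properties. It is determined by the disorder in that interval. With probability at least $1-\e$, it lies on $\s^*$ and the genomes through it have $\cG_\be$-mass at least $1-\e$.
\end{itemize}
\end{prop}

Proposition \ref{poisson} is proved in Section \ref{levels}, and the other two in Section \ref{long}. Section \ref{gibbs} contains the proofs of Theorem \ref{first} and Corollary \ref{peaks}, and Section \ref{final} that of the Main Theorem.

\section{The energy levels}\label{levels}

\subsection{Localization in a strip}
Let $g_t$ be the centered Gaussian density of variance $t$. Let $g^U_t(x,y)$ be the transition density of Brownian motion killed outside $(0,U)$, and put $|x|_U=\min(x,U-x)$. The constants in the four lemmas of this section are absolute.

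\begin{lem}\label{kernel}
For $U\ge1$ and $x,y\in(0,U)$:
\begin{itemize}
\item[a)] $e^{\la(U)t}g^U_t(x,y)\lesssim|x|_U|y|_U\,(U^{-3}+t^{-3/2})$ for $t>0$;
\item[b)] $e^{\la(U)t}g^U_t(x,y)\gtrsim|x|_U|y|_U\,U^{-3}$ for $t\ge U^2$;
\item[c)] $e^{\la(U)t}g^U_t(x,U-y)\lesssim(1+x)^3(1+y)^3\,U^{-3}$ for $t\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
We have $g^U_t(x,y)=\frac2U\sum_{k\ge1}e^{-k^2\la(U)t}\sin\frac{k\pi x}U\sin\frac{k\pi y}U$, and $|\sin k\phi|\le k\sin\phi$ on $[0,\pi]$. The sum $\sum_{k\ge2}k^2e^{-(k^2-1)s}$ is $\lesssim1+s^{-3/2}$, and it is less than $1/2$ for $s\ge\pi^2/2$. This gives a) and b), and c) for $t\ge U^2$.

Let $1\le t\le U^2$, so that $e^{\la(U)t}\lesssim1$. If $x+y\ge U/2$, then c) follows from $g^U_t\le1$. Otherwise split the time at $t/2$. By the reflection principle, $g^U_s(x,z)\le2xUs^{-1}g_s(z-x)$, and similarly at the upper boundary. Hence
\[
g_t^U(x,U-y)\le16\,xy\,U^2t^{-2}g_t(U-y-x)\lesssim xy\,U^2t^{-5/2}e^{-U^2/8t}\lesssim xy\,U^{-3}.\qedhere
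\]
\end{proof}

\begin{lem}\label{climbs}
For $1\le\ell\le N$, summing over all paths of length $\ell$ that start at a given time,
\[
\sum_\g\E\big[e^{|S(\g)-V|};\ \g\text{ is a climb}\big]\lesssim e^{vA}\,T^{-2}e^{-A\ell/T}.
\]
\end{lem}

\begin{proof}
If $\ell\le2$, a climb has oscillation at least $W/2$. The sum is then at most $e^{CW-W^2/C}$, which suffices.

Let $\ell\ge3$ and write $S=S^\g$. Let $m=\min_{[0,1]}S$, and let $o_1,o_2$ be the oscillations on the first and on the last edge. In a climb there are $r\le r'$ with $S(r')-S(r)\ge V$, and by minimality $r<1$ and $r'>\ell-1$. In particular $S(r')\ge m+V$. Flatness on $[0,\ell-1]$ and on $[1,\ell]$ now gives
\[
0<S-m<V\quad\text{on }[1,\ell-1].
\]
Moreover $x=S(1)-m\le o_1$ and $y=V-(S(\ell-1)-m)\le o_2$, whence $|S(\ell)-V|\le o_1+2o_2$. There are $2^{K+\ell}$ paths. By \eqref{tilt} and Lemma \ref{kernel}c), the sum is at most
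\[
2^Ke^{\la\ell-vV}\,\E_0\Big[e^{(1+v)(o_1+2o_2)}\int_0^{o_2\wedge V}g^V_{\ell-2}(x,V-y)\,dy\Big]\lesssim2^Ke^{-vV}V^{-3}e^{(\la-\la(V))\ell},
\]
since $o_1,o_2$ have Gaussian tails. We conclude by \eqref{scales}.
\end{proof}

Next we count single genomes. The process $S^\s(r)-rS(\s)/N$ is a Brownian bridge which is independent of $S(\s)$. Its range $\varrho(\s)$ is the same for all turns. By \eqref{tilt} and \eqref{kuiper}, the mean number of genomes with $\varrho(\s)\le U$ and $S(\s)\in dz$ is
\begin{equation}\label{mean}
\mu(U)\,e^{-vz-z^2/2N}dz,\qquad \mu(U)=\frac{e^{\la N}\Phi(U/\sqrt N)}{\sqrt{2\pi N}}=\frac{\pi^2N}{U^3}\sum_{k\ge1}k^2e^{(\la-k^2\la(U))N}.
\end{equation}
A flat genome of gain $z$ satisfies
\begin{equation}\label{osc}
\max S^\s-\min S^\s<V+z_-\quad\text{on every turn},
\end{equation}
where $z_-=\max(-z,0)$. This is clear if the minimum precedes the maximum, or if both lie on one edge. Otherwise, start a new turn at an integer time between them. It contains a rise of $z+\max S^\s-\min S^\s$, which must be less than $V$. Since the oscillation on a turn differs from $\varrho(\s)$ by at most $|z|$, we get
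\begin{equation}\label{sandwich}
\varrho(\s)<V-|z|\ \Longrightarrow\ \s\text{ is flat}\ \Longrightarrow\ \varrho(\s)<V+2|z| .
\end{equation}

\subsection{Suppression of shared arcs}
Consider two distinct genomes. The times at which they use the same edge form $m\ge0$ maximal \emph{shared arcs}. These are separated by \emph{split arcs}, each of length at least $K+1$. We call the set of shared times the \emph{pattern}. A shared arc of length $\ell$ fixes $\ell+K$ letters. So if $n$ edges are shared, the number of pairs with a given pattern is at most $2^{2N-n-Km}$. Note that $2N-n$ is the number of edges in the union of the two genomes.

We call a genome \emph{$U$-confined} if its oscillation on every turn is at most $U-1$.

\begin{lem}\label{pairs}
Let $W/2\le U\le W$, and let $I\subset(-\infty,1]$ be a bounded interval. The mean number of pairs $\s\ne\tau$ with $Q(\s,\tau)>0$, both $U$-confined and with gains in $I$, is at most
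\[
\Big(\int_Ie^{-vz}dz\Big)^2\sum_{m\ge1}\frac1{(2m)!}\Big(Ce^{-v(W-U)}\frac{N^2}{T^2}\Big)^m .
\]
\end{lem}

\begin{proof}
Fix a pattern with $m\ge1$ shared arcs, and start both turns at the beginning of a shared arc. If $\s$ is $U$-confined, the set of $x_1$ such that $x_1+S^\s$ stays in $(0,U)$ has measure at least one. We bound the indicator of confinement by this measure, and we do the same for $\tau$ with a variable $x_1'$.

Let $x_j$ and $U-y_j$ be the values of $x_1+S^\s$ at the beginning and at the end of the $j$th shared arc. Define $x_j',y_j'$ in the same way for $\tau$. These numbers are positive. The gain on the arc is $U-x_j-y_j$ for both genomes, so $x_j'+y_j'=x_j+y_j$. If $z,z'$ are the two total gains, the turns end at $x_{m+1}=x_1+z$ and $x'_{m+1}=x_1'+z'$. The union of the two genomes has gain $z+z'-\sum_j(U-x_j-y_j)$.

Write $\hat g=e^{\la t}g^U_t$, where $t$ is the length of the arc concerned. By \eqref{tilt}, the pattern contributes at most
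\[
2^{-Km}\int e^{-v(z+z')}\prod_{j=1}^me^{v(U-x_j-y_j)}\,\hat g(x_j,U-y_j)\,\hat g(U-y_j,x_{j+1})\,\hat g(U-y_j',x'_{j+1}).
\]
The integral is over $z,z'\in I$ and over $x_j,y_j>0$, $0<x_j'<x_j+y_j$, for $1\le j\le m$.

Since $\la\le\la(U)$, Lemma \ref{kernel}c) applies to all $3m$ kernels. As $x_{m+1}\le x_1+1$ and $x'_{m+1}\le x'_1+1$, the product is at most
\[
\prod_{j=1}^mCe^{vU}T^{-3}e^{-v(x_j+y_j)}(1+x_j+y_j)^{18}.
\]
We integrate and use $2^{-K}e^{vU}T^{-3}\asymp e^{-v(W-U)}T^{-2}$. It remains to note that there are at most $2\binom N{2m}$ patterns with $m$ shared arcs.
\end{proof}

The same computation, with fixed endpoints, gives a lower bound that we need in Section \ref{long}.

\begin{lem}\label{lower}
If $W^2\le\ell\le N$, then $\PP[M(p,q)\ge-W]\gtrsim e^{-C\ell/T}$. If $N\ge T$, then $\PP[M\ge vN]\gtrsim e^{-CN/T}$.
\end{lem}

\begin{proof}
In both cases we use $\PP[Y>0]\ge(\E Y)^2/\E Y^2$ for a suitable count $Y$.

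For the second claim let $Y$ count the genomes with $S(\s)\in[0,1]$ and $\varrho(\s)\le W-2$. They are $W$-confined. By \eqref{mean} and \eqref{scales}, $e^{-CN/T}\lesssim\E Y\lesssim N/T$. Genomes with $Q=0$ are independent, so Lemma \ref{pairs} gives $\E Y^2\lesssim e^{CN/T}$.

For the first claim let $Y$ count the $\g\in\cP(p,q)$ such that $W-1+S^\g$ stays in $(0,W)$ and ends in $(0,1)$. By \eqref{tilt} and Lemma \ref{kernel}a), b), $\E Y\asymp2^{-K}e^{vW}W^{-3}\asymp1$.

Two distinct paths in $\cP(p,q)$ have an initial and a final shared arc, of lengths $\ell_0,\ell_\infty\ge0$. In between they have $m\ge0$ shared arcs and $m+1$ split arcs. If their union has $n$ edges, there are at most $2^{n-K(m+2)}$ pairs with this pattern. We proceed as in Lemma \ref{pairs}, with $U=W$. Both total gains exceed $-W$, which gives a factor $e^{2vW}$. The $m$ interior shared arcs and the split arcs give $3m+2$ kernels, to which we apply Lemma \ref{kernel}c). Apart from the two outer arcs, the pattern therefore contributes at most
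\[
C^{m+1}(2^{-K}e^{vW})^{m+2}\,T^{-(3m+2)}\le C^{m+1}T^{-2m}.
\]
If the initial arc ends at the level $W-y$, its gain is $1-y$. By Lemma \ref{kernel}a), for $\ell_0\ge1$ it contributes the factor
\[
\int_0^We^{\la\ell_0}g^W_{\ell_0}(W-1,W-y)\,e^{v(1-y)}(1+y)^6dy\lesssim T^{-1}+(1+\ell_0)^{-3/2}.
\]
For $\ell_0=0$ the factor is a constant. If the final arc starts at the levels $x$ and $x'$, then $|x-x'|<1$ and its gain is at most $1-x$. So it contributes $C(T^{-1}+(1+\ell_\infty)^{-3/2})$ in the same way. Summing over the patterns,
\[
\E[Y(Y-1)]\lesssim(1+\ell/T)^2\sum_{m\ge0}\binom\ell{2m}(CT^{-2})^m\lesssim e^{C\ell/T}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{poisson}}
Put $\eta=N/T\to0$ and choose $A$ by $e^{vA}=\eta^{-3/2}$. Since $\eta\gtrsim K^{-2}$, we have $A=O(\log K)$. By Lemma \ref{climbs}, the mean number of climbs in the whole landscape is $\lesssim\eta^2e^{vA}=\eta^{1/2}$. So with probability tending to one all genomes are flat, and it suffices to prove the proposition for the flat ones.

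Let $z_0=a_N-vN$. Since $v=b-\la/b+O(W^{-4})$, we have $z_0=b^{-1}\log(\mu(W)/b)+o(1)$. By \eqref{mean}, $\eta\le\mu(W)\lesssim\eta+N^{-1/2}$. It follows that
\[
z_0\to-\infty,\qquad z_0=O(\log K),\qquad \mu(W)e^{-vz_0}\to b,\qquad e^{-vz_0}\lesssim1/\eta .
\]
Differentiating \eqref{mean}, and using $\sum k^4e^{-k^2s}\lesssim(1+1/s)\sum k^2e^{-k^2s}$, we find
\[
0\le(\log\mu)'(U)\lesssim\eta+1/W\qquad(U\ge W/2).
\]
Now $(\eta+1/W)(A+|z_0|)\to0$. Hence \eqref{mean} and \eqref{sandwich} show that the mean density of flat genomes with $H(\s)=a_N+x$ converges to $be^{-bx}$, locally uniformly. They also show that it is $\lesssim e^{-vx+o(1)|x|}$, uniformly in $x$. The last claim of the proposition follows from Markov's inequality, applied to the number of flat genomes with $x>h$ and to the sum of $e^{\be x}$ over those with $x<-h$.

For the first claim we use the Chen--Stein bound of \cite[Theorem 2]{AGG}. Let $(Y_i)$ be finitely many indicators, and suppose that $Y_i$ is independent of $(Y_j)_{j\notin B_i}$, where $i\in B_i$. Then the total variation distance between $(Y_i)$ and independent Poisson variables with the same means is at most $4(s_1+s_2)$, where
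\[
s_1=\sum_i\sum_{j\in B_i}\E Y_i\,\E Y_j,\qquad s_2=\sum_i\sum_{j\in B_i\setminus\{i\}}\E[Y_iY_j].
\]
We take the indicators of the events $\{\s\text{ is flat},\ H(\s)-a_N\in I_j\}$, and we call $(\s,j)$ and $(\tau,j')$ neighbors if $Q(\s,\tau)>0$. The means do not depend on $\s$. A proportion at most $N2^{-K-1}$ of the genomes shares an edge with a given one, so $s_1\to0$.

Let all $I_j$ lie in $[-h,h]$. By \eqref{osc}, the genomes that we count are $U$-confined with $U=V+|z_0|+h+1$. We have $e^{-v(W-U)}\lesssim e^{-vA}/\eta=\eta^{1/2}$, and in particular $U\le W$. Lemma \ref{pairs} with $I=z_0+[-h,h]$ gives
\[
s_2\lesssim\eta^{-2}\sum_{m\ge1}(C\eta^{5/2})^m\lesssim\eta^{1/2}\to0 .
\]
This proves the proposition.\qed

\section{Long genomes}\label{long}

In this section $\be>b$ is fixed, and $A$ is a constant which does not depend on $N$. Implicit constants may depend on $\be$ and $A$. For a family $\Gamma$ of paths we set
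\[
\|\Gamma\|=\Big(\sum_{\g\in\Gamma}e^{\be S(\g)}\Big)^{1/\be},\qquad \|\Gamma\|_\infty=\max_{\g\in\Gamma}e^{S(\g)}\le\|\Gamma\| .
\]
Both quantities are subadditive under unions and multiplicative under concatenation.

\subsection{The cost of avoiding climbs}
Let $\psi_\ell(a,a',z)$ be the $\PP_0$-density of $S(\g)$ at $z$, for a path of length $\ell$, on the event that $\g$ is flat and $S(\g)-a'<S^\g<a$.

\begin{lem}\label{density}
Let $\e\in(0,1)$. There is $C_\e\ge1$, depending only on $\e$, such that for large $K$, $\ell\ge1$, $a,a'>0$ and $D=a+a'-z-V\ge0$,
\[
e^{\la\ell}\psi_\ell(a,a',z)\lesssim T^{-1}(1+a)^k(1+a')^k\,e^{2\e D-(A-C_\e)\ell/T}.
\]
Here $k=3$ if $\ell\le\e T$, and $k=1$ otherwise.
\end{lem}

\begin{proof}
If $\ell\le\e T$, apply Lemma \ref{kernel}c) to the strip $(z-a',a)$, whose width is $V+D$. By \eqref{scales}, $(\la-\la(V+D))\ell\le\e D-A\ell/T$.

If $\ell>\e T$, cut $[0,\ell]$ into $n=\lceil\ell/\e T\rceil\ge2$ intervals of equal length $t\in[\e T/2,\e T]$. Put $d_0=0$ and $d_j=\lceil(a-V-\min_{[0,jt]}S^\g)_+\rceil$. Then $d_0\le\dots\le d_n\le D+1$. During the $j$th interval, a flat path which stays below $a$ lies in the strip
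\[
[a-V-d_j,\ a-d_{j-1}+1],\qquad\text{of width }U_j=V+d_j-d_{j-1}+1 .
\]
The starting point is at distance $a+1$ from the top of the first strip. The endpoint is within $a'+1$ of the bottom of the last one.

Fix the sequence $(d_j)$. The killed semigroup of the $j$th strip has norm $e^{-\la(U_j)t}$ on $L^2$. For the first and last strips we use Lemma \ref{kernel}a) and $t\ge W^2$, which give
\[
\|g^U_t(x,\cdot)\|_2^2=g^U_{2t}(x,x)\lesssim|x|_U^2\,T^{-1}e^{-2\la(U)t}\qquad(U\ge V).
\]
So the sequence contributes to $e^{\la\ell}\psi_\ell$ at most $CT^{-1}(1+a)(1+a')\exp\sum_j(\la-\la(U_j))t$. By \eqref{scales}, the exponent is at most $\e(D+1)+(1-A)\ell/T$. Finally, the number of sequences is at most $e^{\e(D+1)}(1-e^{-\e})^{-n}$, and $n\le2\ell/\e T$.
\end{proof}

Let $\cF(p,q)$ be the set of flat paths from $p$ to $q$, and $\cF$ the set of flat genomes.

\begin{lem}\label{flat}
There is $C_0\ge1$, depending only on $\be$, such that for $A\ge C_0$ and $\kappa=(A-C_0)/\be$,
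\[
2^{-K}\sum_q\E\|\cF(p,q)\|\lesssim e^{-W-\kappa\ell/T}\quad(0\le\ell\le N),\qquad \E\|\cF\|\lesssim e^{-\kappa N/T}\quad(N\ge T).
\]
The sum is over the $2^K$ vertices $q$ at time distance $\ell$ from $p$.
\end{lem}

\begin{proof}
We first claim that for $x\ge0$
\begin{equation}\label{exit}
\PP\big[\text{some flat path from }p\text{ reaches height }x\big]\le2(1+x)e^{-vx}.
\end{equation}
We may assume $0<x<V$. Such a path leaves $(x-V,x)$ through $x$. Let $\zeta$ be the exit time. A union bound over the initial segments of length $\lceil\zeta\rceil$ bounds the probability by
\[
2\,\E[2^\zeta;S(\zeta)=x]=2e^{-vx}\,\E_0[e^{\la\zeta};S(\zeta)=x].
\]
The process $e^{\la r}\sin(\pi(S(r)-x+V)/W)$, stopped at $\zeta$, is a nonnegative $\PP_0$-martingale. So the last expectation is at most $\sin(\pi(A+x)/W)/\sin(\pi A/W)\le1+x$, which proves \eqref{exit}. By time reversal, the same bound holds for the event that some flat path ending at $q$ has $S(\g)-\min S^\g\ge x$.

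For $\ell=0$ the first claim reads $2^{-K}\lesssim e^{-W}$, which is true. Let $\ell\ge1$ and take $q$ uniformly at random. For integers $a,a'\ge1$ and $y$, let $\nu$ be the number of paths in $\cF(p,q)$ with
\[
\lfloor\max S^\g\rfloor=a-1,\qquad\lfloor S(\g)-\min S^\g\rfloor=a'-1,\qquad\lfloor S(\g)+W\rfloor=y .
\]
Put $s=a+a'+|y|$. We apply Lemma \ref{density} with $a$ replaced by $\max(a,V+z-a')$, which is at most $a+|y|$. Then $0\le D\le s+A$. With \eqref{tilt} and \eqref{scales} we get
\[
\E\nu\lesssim e^{-vy+3\e s-(A-C_\e)\ell/T}.
\]
Together with \eqref{exit} this gives $\PP[\nu>0]\lesssim e^{-v\max(a,a',y)+3\e s}$, provided $A\ge C_\e$. By H\"older's inequality, $\E\nu^{1/\be}\le(\E\nu)^{1/\be}\PP[\nu>0]^{1-1/\be}$. Therefore
\[
e^y\,\E\nu^{1/\be}\lesssim e^{-(A-C_\e)\ell/\be T}\exp\Big\{\Big(1-\frac v\be\Big)y-\Big(1-\frac1\be\Big)v\max(a,a',y)+3\e s\Big\}.
\]
For $y\ge0$, the first two terms in the braces add up to at most $-(v-1)\max(a,a',y)$. For $y<0$ both are negative. So their sum is always at most $-\delta s$, for some $\delta=\delta(\be)>0$ with $\delta\le\min(v-1,\be-v)$. We choose $\e=\delta/4$ and $C_0=C_\e$. Since $\|\cF(p,q)\|\le\sum_{a,a',y}e^{y+1-W}\nu^{1/\be}$, the first claim follows.

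For the second claim, let $\nu_y$ count the flat genomes with gain $z\in[y,y+1)$. Read them from time $0$, and put $a=\lfloor\max S^\s\rfloor+1\le V+1$. By \eqref{osc}, $z-\min S^\s<a'$ with $a'=V+z_++2-a$. We have $a'\lesssim W$, because $z<V$. Lemma \ref{density} applies with $k=1$ and $D=z_-+2$. Summing over $a$, and using $W^3\asymp T$, we obtain
\[
\E\nu_y\lesssim e^{-vy+2\e|y|-(A-C_0)N/T}.
\]
Now $\E\|\cF\|\le\sum_ye^{y+1}\E\nu_y^{1/\be}$. We bound $\E\nu_y^{1/\be}$ by $\E\nu_y$ for $y\ge0$, and by $(\E\nu_y)^{1/\be}$ for $y<0$. Both series converge.
\end{proof}

Let $J^+$ be a time interval of length $O(T)$. We call a path \emph{quiet} if every climb that it contains has an edge in $J^+$. Let $\cQ(p,q)$ be the set of quiet paths from $p$ to $q$. Let $\Sigma'$ be the set of genomes which are flat, or which are the concatenation of one climb and one quiet path.

\begin{lem}\label{skeleton}
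Let $A\ge C_0$. For $K\le\ell\le N$,
\[
\E\|\cP(p,q)\|\lesssim e^{-W+C\ell/T},\qquad \E\|\cQ(p,q)\|\lesssim(1+\ell/T)^2e^{-W-\kappa\ell/T}.
\]
For $N\ge T$,
\[
\E\|\Sigma_N\|\lesssim e^{CN/T},\qquad \E\|\Sigma'\|\lesssim(1+N/T)^4e^{-\kappa N/T}.
\]
\end{lem}

\begin{proof}
Given a path, remove the climb that ends first, and repeat with the part that follows it. This decomposes the path into $m\ge0$ climbs and $m+1$ flat pieces, which may be empty. Fix the times at which the climbs start and end. The pieces then depend on disjoint parts of the disorder.

We use subadditivity, and we sum over $q$ and over the intermediate vertices, beginning with the last one. By Lemma \ref{flat}, a flat piece of length $\ell'$ from a given vertex contributes at most $C2^Ke^{-W-\kappa\ell'/T}$. By Lemma \ref{climbs} and $\kappa\le A$, a climb of length $\ell'$ from a given vertex contributes at most $C2^{-K}T^{-2}e^{W-\kappa\ell'/T}$. The given times thus contribute
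\[
\lesssim2^Ke^{-W-\kappa\ell/T}(C/T)^{2m}.
\]
The sum of $(C/T)^{2m}$ over all sets of starting times and of end times is at most $(1+C/T)^{2\ell}$. In a quiet path, at most one of the climbs starts outside $J^+$, and at most one ends outside. The sum is then $\lesssim(1+\ell/T)^2$. This proves the first two bounds on average over $q$, for all $\ell\ge0$. For $\ell\ge K$ they hold for each $q$, by symmetry.

A genome which is not flat consists of a climb from some $q$ to some $p$, followed by a path from $p$ to $q$. One of the two has length at least $K$. If it is the second, we use the bounds just proved for each $q$. If it is the climb, then for given $p$ every $q$ is the start of equally many paths to $p$, and the averaged bounds suffice. There are $N^2$ choices for the times, and the climbs with given times contribute $\lesssim T^{-2}e^{W-\kappa\ell'/T}$. Adding the bound for $\cF$ gives the last two claims.
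\end{proof}

\subsection{Proof of Proposition \ref{apriori}}
Let $Y=M(p,q)+W$ and $u=1+\ell/T$, or else $Y=M-vN$ and $u=N/T$. We use Lemma \ref{lower}, and Lemma \ref{skeleton} with $\be=2$ and $A=C_0$. They give an absolute constant $C$ with
\[
\PP[Y\ge0]\ge e^{-Cu},\qquad \E e^Y\le e^{Cu}.
\]
It remains to bound $\E e^{-Y}$. We use Ehrhard's inequality, in the manner of Paouris and Valettas \cite{PV}. Let $G$ be a standard Gaussian and define $\phi$ by $\PP[Y\le t]=\PP[G\le\phi(t)]$. Since $Y$ is a convex function of a Gaussian vector, $\phi$ is concave \cite{Eh}.

The first inequality above gives $\phi(0)\le\sqrt{2Cu}$. The second one gives $\phi(C'u)\ge\sqrt{2Cu}+\sqrt u$, for a large absolute constant $C'$. By concavity,
\[
\phi(t)\le\sqrt{2Cu}+\frac t{C'\sqrt u}\qquad(t\le0).
\]
Hence $\E e^{-Y}\le1+\E\exp\{-C'\sqrt u\,(G-\sqrt{2Cu})\}\le e^{C_1u}$.\qed

\subsection{Proof of Proposition \ref{pinning}}
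We fix $A$ so that $\kappa=C_1+2$. Let $J$ be an interval of length $L$, and let $\cE_J$ be the event that there is a climb in $J$ which ends before $J$ does. On $\cE_J$ we select the climb that ends first, breaking ties by a fixed order. We denote by $e_J$ the edge that extends it by the letter $+1$.

Let $p$ and $q$ be vertices at the first time and at the last but one time of $J$. Outside $\cE_J$ we have $e^{M(p,q)}\le\|\cF(p,q)\|$. By the Cauchy--Schwarz inequality, Lemma \ref{flat} and Proposition \ref{apriori},
\[
\PP[\cE_J^c]\le\big(\E\|\cF(p,q)\|\ \E e^{-M(p,q)}\big)^{1/2}\lesssim e^{-L/T}\qquad(L\ge T).
\]
We fix $L\asymp T$ so large that $\PP[\cE_J]\ge1/2$. Let $J^+$ be $J$ enlarged by $\lceil W^2\rceil$ on both sides. Below, $[\,\cdot\,]$ stands for either $\|\cdot\|$ or $\|\cdot\|_\infty$.

\noi{\bf Decomposition.} Consider a genome on the arc complementary to $J^+$. If it has no climb there, it belongs to $\Sigma'$. Otherwise take its first climb on that arc, and call its starting vertex $q$. If no further climb follows the end of this one within the arc, the genome again belongs to $\Sigma'$. If there are further climbs, let $p$ be the end of the last one. The part of the genome that runs from $p$ through $J^+$ to $q$ is then quiet. Thus
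\begin{equation}\label{decomp}
[\Sigma_N]\le\|\Sigma'\|+\sum_{p,q}I(p,q)\,\|\cQ(p,q)\|\,[\cP(q,p)] .
\end{equation}
Here $\cP(q,p)$ refers to the time interval from $q$ to $p$ outside $J^+$. The factor $I(p,q)$ is the indicator that this interval contains two climbs with disjoint times, the first starting at $q$ and the second ending at $p$. It is independent of the disorder in the interval from $p$ through $J^+$ to $q$, whose length we call $\ell$. By Lemma \ref{climbs}, the sum of $\E I(p,q)$ over all $p,q$ with given times is $\lesssim T^{-2}$.

\noi{\bf Comparison.} Suppose that a random variable $\Lambda\in(0,\infty]$ satisfies
\begin{equation}\label{competitor}
\frac1\Lambda\le\Xi,\qquad \frac{[\cP(q,p)]}\Lambda\le\Xi(p,q)\quad\text{for all }p,q\text{ as above}.
\end{equation}
Suppose also that $\E\,\Xi\lesssim e^{C_1N/T}$, that $\E\,\Xi(p,q)\lesssim e^{W+C_1\ell/T}$, and that the pair $(\Xi(p,q),\|\cQ(p,q)\|)$ is independent of $I(p,q)$. We divide \eqref{decomp} by $\Lambda$, use the subadditivity of the square root, and apply the Cauchy--Schwarz inequality and Lemma \ref{skeleton}. Since $\kappa-C_1=2$, we get
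\begin{equation}\label{compare}
\E\Big(\frac{[\Sigma_N]}\Lambda\Big)^{1/2}\lesssim\Big(1+\frac NT\Big)^2e^{-N/T}+\sum_{\text{times of }p,q}T^{-2}\Big(1+\frac\ell T\Big)e^{-\ell/T}\lesssim1 .
\end{equation}

\noi{\bf Proof of a).} Let the resampled interval lie in $J$, and mark the resampled quantities by a prime. Take $[\,\cdot\,]=\|\cdot\|_\infty$ and $\Lambda=e^{M'-vN}$. The resampling does not affect $\cP(q,p)$. So \eqref{competitor} holds with $\Xi=1/\Lambda$ and $\Xi(p,q)=e^{-M'(p,q)}$, and Proposition \ref{apriori} bounds their means. Hence $\E e^{(M-M')/2}\lesssim1$. As $(M,M')$ is exchangeable, a) follows.

\noi{\bf The mass of the selected edge.} Let $\Sigma^e$ be the set of genomes through the edge $e$. Take $\Lambda=[\Sigma^{e_J}]$ on $\cE_J$, and $\Lambda=\infty$ otherwise. For a path $\g$ in $J$ which ends before $J$ does, let $\g^+$ be its extension by the letter $+1$. Let $p_\g$ and $q_\g$ be the first and last vertices of $\g^+$. Then \eqref{competitor} holds with
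\[
\Xi=\sum_\g1_{\g\text{ is a climb}}\ e^{-S(\g^+)-M(q_\g,p_\g)},\qquad
\Xi(p,q)=\sum_\g1_{\g\text{ is a climb}}\ e^{-M(p,p_\g)-S(\g^+)-M(q_\g,q)} .
\]
Indeed, the term of the selected climb alone suffices. In each term the maxima concern disjoint time intervals of length at least $W^2$, which are also disjoint from that of $\g^+$. So the expectation factorizes. By Lemma \ref{climbs},
\[
\sum_\g\E\big[e^{-S(\g^+)};\ \g\text{ is a climb}\big]\lesssim e^{-W}.
\]
Together with Proposition \ref{apriori}, this gives the required bounds on the means. Therefore
\begin{equation}\label{mass}
\E\Big[\big([\Sigma_N]/[\Sigma^{e_J}]\big)^{1/2};\ \cE_J\Big]\lesssim1 .
\end{equation}

For an edge $e$, let $\Delta_e$ be the larger of the two values of $X_e+\log([\Sigma_N\setminus\Sigma^e]/[\Sigma^e])$ given by the two choices of $[\,\cdot\,]$. It does not depend on $X_e$. The event $\cE_J\cap\{e_J=e\}$ depends only on the edges of $J$ that precede $e$ in time. So, conditionally on $\cE_J$, the weight $X_{e_J}$ is a standard Gaussian which is independent of $\Delta_{e_J}$. By \eqref{mass}, for every $\delta>0$ there is $h$, not depending on $N$, such that
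\begin{equation}\label{tight}
\PP[\Delta_{e_J}>h\mid\cE_J]\le\delta .
\end{equation}
Finally, if $X_e>\Delta_e+h'$ with $h'\ge0$, then $\s^*\in\Sigma^e$ and $\cG_\be(\Sigma^e)\ge1-e^{-\be h'}$.

\noi{\bf Proof of b).} Let $\chi_J=X_{e_J}1_{\cE_J}$. We integrate by parts in $X_e$, for each $e$, and use \eqref{tight} with $\delta=1/2$:
\[
\E[M\chi_J]=\PP\big[\cE_J,\ \s^*\in\Sigma^{e_J}\big]\ge\tfrac14\,\PP[G>h]\gtrsim1 .
\]

\noi{\bf Proof of c).} Let $\delta>0$, take $h$ as in \eqref{tight}, and take $h'\ge0$ with $e^{-\be h'}\le\e$. Put $\pi_0=\PP[G>h+h']$ and $n=\lceil\delta^{-1/2}/\pi_0\rceil$. Cut the given interval into $n$ blocks of length $L$. Call a block $J$ \emph{marked} if $\cE_J$ occurs and $X_{e_J}>h+h'$. The pin is the edge $e_J$ of the first marked block, or some fixed edge if no block is marked.

The blocks are marked independently, each with probability at least $\pi_0/2$. So the probability that none is marked is at most $\exp(-\delta^{-1/2}/2)$. The probability that some marked block has $\Delta_{e_J}>h$ is at most $n\pi_0\delta\le\delta^{1/2}+\delta$. Outside these two events the pin has the required properties. It suffices to take $\delta$ small.\qed

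\section{The Gibbs measure}\label{gibbs}

In this section we only assume that $K\to\infty$.

\noi{\bf The free energy.} The covariance $NQ$ is nonincreasing in $K$, so $\E M$ is nondecreasing in $K$ by Slepian's lemma. Proposition \ref{apriori}, applied with $\min(K,\lfloor N^{1/4}\rfloor)$ in place of $K$, gives $\E M\ge(b-o(1))N$. Let $f_N(\be)=N^{-1}\E\log Z(\be)$. We have
\[
\be\,\E M/N\le f_N(\be)\le(b^2+\be^2)/2,\qquad f_N'(\be)=\be(1-\E\langle Q\rangle)\le\be,
\]
by Jensen's inequality and Gaussian integration by parts. Hence $\E M/N\to b$ and $f_N(b)\to b^2$. For $\be<b$ we integrate the bound on $f_N'$ from $\be$ to $b$. For $\be>b$ we use that $f_N(\be)/\be$ is nonincreasing. In both cases $f_N(\be)\to f(\be)$. The $f_N$ are convex and $f$ is differentiable, so $f_N'(\be)\to\min(\be,b)$. This gives the limit of $\E\langle Q\rangle$. By Gaussian concentration, $N^{-1}\log Z(\be)$ and $M/N$ also converge in probability.

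\noi{\bf The two overlaps.} For a pair of genomes with $m$ shared arcs put $k=Km/N$, with $k=0$ if the genomes are equal. The shared edges cover $(Q+k)N$ loci. Let $\rho N$ be the sum of $\s_i\tau_i$ over the other loci, so that
\[
R=Q+k+\rho .
\]
The \emph{type} of the pair consists of its pattern and of $\rho$. There are $e^{o(N)}$ types, because $m\le N/K$.

\begin{lem}\label{types}
Let $0<\be\le b$ and $\e>0$. With probability tending to one, for every type,
\[
\frac1N\log\sum_{(\s,\tau)\text{ of this type}}e^{\be(H(\s)+H(\tau))}\le2f(\be)-\frac{\rho^2}2-\frac12\Big(b\sqrt{Q+k}-\be\sqrt Q\Big)^2+\e .
\]
\end{lem}

\begin{proof}
Write $H(\s)+H(\tau)=H_\cup+H_\cap$, the sums of the weights over the union and over the intersection of the two paths. Let $\delta>0$. For a given pattern, $H_\cap$ is one of $2^{(Q+k)N}$ Gaussians of variance $QN$. So, outside an event of probability $e^{-\delta N}$, always $H_\cap\le(b\sqrt{Q(Q+k)}+\sqrt{2\delta})N$.

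By Hoeffding's inequality, a type contains at most $2^{(2-Q-k)N}e^{-\rho^2N/2}$ pairs. The variance of $H_\cup$ is $(2-Q)N$. By Markov's inequality, outside an event of probability $e^{-\delta N}$,
\[
\frac1N\log\sum e^{\be H_\cup}\le\frac{b^2}2(2-Q-k)-\frac{\rho^2}2+\frac{\be^2}2(2-Q)+\delta .
\]
We add the two bounds, take $\delta$ small, and take a union bound over the types.
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{first}.} Take $\be=b$ in Lemma \ref{types}. Since $b(\sqrt{Q+k}-\sqrt Q)\ge k/2$, every pair satisfies
\[
b\,(H(\s)+H(\tau))/N\le2b^2-\rho^2/2-k^2/8+\e .
\]
So $k+|\rho|$ is as small as we wish for all pairs of fitness at least $(b-\delta)N$, if $\delta$ is small. If $k<K/N$, then $m=0$, which means that $Q\in\{0,1\}$. This proves b).

For $\be\ge b$ we have $\E\langle M-H\rangle/N=\E M/N-f_N'(\be)\to0$. So b) implies that $\E\langle|R-Q|\rangle\to0$. For $\be<b$ we have $b\sqrt{Q+k}-\be\sqrt Q\ge(b-\be)\sqrt{Q+k}$. We divide the bound of Lemma \ref{types} by $Z(\be)^2$. This shows that for every $\e>0$ there is $c>0$ such that, with probability tending to one,
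\begin{equation}\label{hightemp}
\langle1_{Q+k+|\rho|>\e}\rangle\le e^{-cN}.
\end{equation}
Hence $Q$ and $R$ both tend to zero.\qed

\noi{\bf Proof of Corollary \ref{peaks}.} a) Let $\be=b-\e/2$. With probability tending to one,
\[
\cG_\be\big(H<(b-\e)N\big)\le e^{(b-\e)\e N/2}\,\frac{Z(b-\e)}{Z(\be)}\le e^{-\e^2N/9}.
\]
Draw $\lceil e^{c'N}\rceil$ independent genomes from $\cG_\be$, with $c'>0$ small. By this bound and \eqref{hightemp}, with positive probability they all have the required properties. They are distinct, since $Q\le\e<1$.

b) By a union bound, with probability tending to one the weight of every path of length $\ell\le N$ is in absolute value at most
\[
\sqrt{2\ell\,((\ell+K)\log2+3\log N)}\le b\ell+o(N).
\]
We apply this to complementary arcs. It follows that a genome of fitness at least $(b-\e)N$ has weight at least $b\ell-\e N-o(N)$ on each arc of length $\ell$. Given two such genomes, change the letters of the first into those of the second, from left to right. Each intermediate genome consists of an arc of the first, an arc of the second, and at most two arcs of total length at most $2K$. Its fitness is therefore at least $(b-2\e)N-o(N)$.\qed

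\section{Proof of Theorem \ref{main}}\label{final}

\noindent{\bf The regime $K^3/N\to\infty$.} The first part of Proposition \ref{poisson} gives the convergence of the point process to a Poisson point process $(\xi_i)$ of intensity $be^{-bx}dx$. By the second part, the genomes with $|H-a_N|>h$ are negligible for the maximum and for $Z(\be)$ when $h$ is large. This gives the Gumbel law. It also shows that the ranked Gibbs weights converge to the ranked values of $w_i=e^{\be\xi_i}/\sum_je^{\be\xi_j}$. These have the Poisson--Dirichlet law of parameter $b/\be$, and $\E\sum_iw_i^2=1-b/\be$.

By Proposition \ref{poisson} again, the genomes with $|H-a_N|\le h$ are asymptotically independent and uniform. Two independent uniform genomes have $R\to0$ in probability, and $Q=0$ with probability at least $1-N2^{-K-1}$. So two samples from $\cG_\be$ either coincide, which has limiting probability $1-b/\be$, or have vanishing overlaps. This proves a).

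\noi{\bf The maximum for $K^3/N\to0$.} Proposition \ref{apriori} and Jensen's inequality give $|\E M-vN|\le C_1N/T$. This is the claim on the mean.

Cut the cycle into blocks $J_1,\dots,J_r$, all of length $L$ except possibly the last one, which may be shorter. Then $r\asymp N/K^3$. Let $\mathcal A_j$ be generated by the disorder in the first $j$ blocks, and let $M^{(j)}$ be the maximum after resampling $J_j$. The martingale differences of $M$ are
\[
D_j=\E\big[M-M^{(j)}\mid\mathcal A_j\big].
\]
By Proposition \ref{pinning}a), $\E D_j^4\lesssim1$, so that $\Var M\lesssim r$. The variables $\chi_{J_j}$, $j<r$, are independent and centered. Bessel's inequality and Proposition \ref{pinning}b) give $\Var M\gtrsim r$.

By the martingale central limit theorem \cite[Theorem 3.2]{HH} and the bound on the fourth moments, it remains to show that
\begin{equation}\label{lln}
\frac1r\sum_{j\le r}(D_j^2-\E D_j^2)\to0\quad\text{in }L^1 .
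\end{equation}
Fix $\e>0$, and take the pins of the two intervals of length $nL$ adjacent to $J_j$. They are not affected by the resampling of $J_j$. With probability at least $1-4\e$, the maximizers before and after the resampling pass through both pins. In that case $M-M^{(j)}$ equals the change in the maximal gain between the two pins. Let $Y_j$ be this change, truncated at $\pm\e^{-1/8}$. By Proposition \ref{pinning}a),
\[
\E(M-M^{(j)}-Y_j)^2\lesssim\e^{1/4}.
\]
So $\tilde D_j=\E[Y_j\mid\mathcal A_j]$ satisfies $\E|D_j^2-\tilde D_j^2|\lesssim\e^{1/8}$. The $\tilde D_j$ are bounded, and $\tilde D_j$ depends only on the disorder within distance $nL$ of $J_j$. Hence $\Var\sum_j\tilde D_j^2=O(r)$ for fixed $\e$. Letting $N\to\infty$ and then $\e\to0$ gives \eqref{lln}.

\noi{\bf The overlap for $K^3/N\to0$.} Write $Q=N^{-1}\sum_iQ_i$, where $Q_i$ is the indicator that the two genomes use the same edge at time $i$. Fix $\e>0$. For each $i$, take the pins of the two intervals of length $nL$ adjacent to $[i,i+1]$. Let $\zeta_i\in[0,1]$ be the mean of $Q_i$ for two independent paths between these pins, drawn with probabilities proportional to $e^{\be S(\g)}$. It depends only on the disorder within distance $nL+1$ of $i$.

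Let $i$ and $j$ be at distance more than $2nL+2$. With probability at least $1-4\e$, the genomes through all four pins have $\cG_\be$-mass at least $1-4\e$. Under $\cG_\be$ conditioned on these genomes, the pieces around $i$ and around $j$ are independent and have the laws just described. Therefore
\[
\E\langle Q_iQ_j\rangle=\E[\zeta_i\zeta_j]+O(\e)=\E\zeta_i\,\E\zeta_j+O(\e)=\E\langle Q_i\rangle\,\E\langle Q_j\rangle+O(\e).
\]
Since $nL/N\to0$, the variance of $Q$ under $\E\langle\cdot\rangle$ tends to zero. By Theorem \ref{first}a), the mean of $Q$ tends to $1-b/\be$, and $R-Q$ tends to zero. This proves b).\qed

\end{document}
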